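\documentclass[aps,prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Hp}{H_{\text{p}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}:}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}

\title{The Universe as an oscillator beyond homogeneity and isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dust time, the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) Universe with cosmological constant $\Lambda$ is known to be a harmonic oscillator. We extend this correspondence to inhomogeneous gravity. In $2+1$ dimensions the physical Hamiltonian is quadratic for every closed spatial geometry. We show that it reduces exactly to a finite-dimensional oscillator on polyhedral Universes with any number $N$ of vertices, and that every smooth solution is a limit of such oscillators. We then quantize the convex polyhedra, and also the general flat three-torus in $3+1$ dimensions. This gives (i) singularity avoidance for all states and all $\Lambda$, under every boundary condition that conserves the shape energy, (ii) a shear-free sector with unique dynamics, a sharp minimum volume and bounded mean inverse volume, and (iii) an exact Lorentzian Hartle-Hawking wave function, whose decay time for $\Lambda>0$ is inversely proportional to the number of oscillator coordinates.
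\end{abstract}

\maketitle

\section{Introduction}

Canonical quantum gravity must supply a notion of time, and then solve the resulting dynamics. Pressureless dust settles the first problem. With the dust field as a clock, the Hamiltonian constraint is replaced by a physical Hamiltonian that contains no square root \cite{BK,HP}. The second problem remains, and exact results come almost entirely from models with a great deal of symmetry.

A particularly simple result was found by Ali, Hassan and Husain \cite{AHH}; see also \cite{Maeda}. The dust time Hamiltonian of the flat FLRW model is that of an ordinary, free or inverted oscillator, according to the sign of $\Lambda$. From this they obtained a bounce for each of a one-parameter family of boundary conditions, and an exact Lorentzian analogue of the Hartle-Hawking state \cite{HH}. That state decays in a time comparable with the age of the Universe.

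Other solvable models with fluid clocks include massless fields or anisotropy \cite{GT,GM,Piazza}, a dynamical cosmological constant \cite{MSS}, and spherical dust shells \cite{KS,CS}. All are homogeneous or spherically symmetric. It is therefore natural to ask if the oscillator is only a product of symmetry reduction.

A useful test case is $2+1$ gravity with dust, which has one degree of freedom per point of space. Its local classical solutions were found by Kriele \cite{Kriele} and by Barrow, Shaw and Tsagas \cite{BST}, and its averaged equations close by the Gauss-Bonnet theorem \cite{BB}. Husain and Ziprick \cite{HZ} derived its dust time Hamiltonian and quantized a sector of circularly symmetric waves.

Here we show that in this theory the oscillator needs no symmetry. Polyhedral spatial geometries are preserved by the Einstein equations, with constant deficit angles. Their dynamics is exactly that of an oscillator, whose quadratic form is the area form used by Thurston to study shapes of polyhedra \cite{Thurston}. These oscillators approximate every smooth solution, on every closed oriented surface, with an error of first order in the mesh size. To our knowledge this reduction and its convergence are new.

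For convex polyhedra the space of shapes has finite volume, and this allows a non-perturbative quantization with arbitrarily many inhomogeneous degrees of freedom. The same treatment applies in $3+1$ dimensions to the flat torus with all five anisotropies. There the FLRW model reappears as an invariant subspace, with no free boundary parameter and with stronger singularity avoidance than in \cite{AHH}.

The classical theory is developed in the next section and the quantum theory in the one after it.

\section{Dust time gauge}

Let space be a closed, connected, oriented manifold $\Sigma$ of dimension $d\ge2$. In units $16\pi G=\hbar=1$ the action is
\be
S=\int\sqrt{-g}\,({\cal R}-2\Lambda)-\frac12\int\sqrt{-g}\,\rho\,(g^{\mu\nu}\partial_\mu T\partial_\nu T+1).
\ee
In the gauge $T=t$, with zero shift, the metric is $-dt^2+q_{ab}dy^ady^b$. We write $K=\frac12q^{-1}\dot q$ and $\theta=\tr K$, and denote the spatial curvatures by ${\rm Ric}$ and $R$. The Einstein equations are
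\begin{subequations}
\begin{align}
\rho&=\theta^2-\tr K^2+R-2\Lambda,\label{ham}\\
\nabla_bK^b{}_a&=\partial_a\theta,\label{mom}\\
\dot K+\theta K+{\rm Ric}&=\frac{2\Lambda+\rho/2}{d-1}\,\mathbf 1.\label{evo}
\end{align}
\end{subequations}
The first of these determines the dust density. The physical Hamiltonian and the symplectic potential are
\be
\Hp=\int_\Sigma\sqrt q\,(\theta^2-\tr K^2+R-2\Lambda),\qquad
\Theta=\int_\Sigma\sqrt q\,(\theta q^{ab}-K^{ab})\,\delta q_{ab}.\label{HT}
\ee
Their common sign is chosen so that $\Hp$ is the total dust mass, as in \cite{AHH}.

Let $V$ be the total volume, and define
\be
x^2=\frac{8(d-1)}{d}\,V,\qquad \lambda=\frac{d\,\Lambda}{2(d-1)}.
\ee
Since $\ddot V=\int\sqrt q\,(\dot\theta+\theta^2)$, the trace of (\ref{evo}) gives a form of Buchert's averaged equation \cite{Buchert},
\be
\frac{d^2}{dt^2}\,x^2=4\lambda x^2+4\Hp-\frac{8(d-1)}{d}\int_\Sigma\sqrt q\,R.\label{vol}
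\ee
If the last integral is constant, this is the equation obeyed by the squared amplitude of an oscillator. That happens for flat slices in any dimension, and for all slices when $d=2$. We take these cases in turn. Throughout, $c(t)$ and $s(t)$ are the solutions of $\ddot u=\lambda u$ with $c(0)=\dot s(0)=1$ and $\dot c(0)=s(0)=0$.

\subsection{Application to flat tori}

On the unit torus set $q=V^{2/d}\hat q(t)$ with $\det\hat q=1$. The Lagrangian corresponding to (\ref{HT}) is
\be
V(\theta^2-\tr K^2+2\Lambda)=\tfrac12\dot x^2-\tfrac12x^2\gamma(\dot{\hat q},\dot{\hat q})+\tfrac12\lambda x^2,\qquad
\gamma=\frac{d}{16(d-1)}\tr(\hat q^{-1}d\hat q)^2 .
\ee
After identifying isometric tori, $\gamma$ is a metric on the shape space ${\cal M}=SL(d,\mathbb Z)\backslash SL(d,\mathbb R)/SO(d)$, which is connected and has finite volume. If $\Pi$ is the momentum conjugate to the shape, then
\be
\Hp=\frac12\left(p^2-\lambda x^2\right)-\frac{|\Pi|_\gamma^2}{2x^2}.\label{cone}
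\ee
We call the conserved quantity $|\Pi|^2_\gamma$ the shape energy. The case $d=3$, $\Pi=0$ is the oscillator of \cite{AHH}. The inverse square term is familiar \cite{GT,GM,Piazza}, and we record (\ref{cone}) because inhomogeneous Universes will lead to the same form.

\subsection{Application to arbitrary geometries in $2+1$ dimensions}

For the rest of this section $d=2$, so that $\lambda=\Lambda$ and $x^2=4V$. Let $L$ be a Hermitian line bundle isomorphic to $T\Sigma$. A dyad is an $L$-valued one-form $e=e^1+ie^2$ that is an orientation preserving isomorphism $T\Sigma\to L$ at each point. It defines the metric $q=|e|^2$ and the spin connection $D$, which is the unique unitary connection with $De=0$.

On $L$-valued one-forms there is an indefinite Hermitian form
\be
\ip{\alpha}{\beta}=\frac i2\int_\Sigma\alpha\wedge\bar\beta ,\label{form}
\ee
which does not involve the metric. For endomorphisms $B,B'$ of $T\Sigma$, a calculation in an orthonormal frame gives
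\be
\re\ip{eB}{eB'}=\frac12\int\sqrt q\,\left(\tr B\,\tr B'-\tr BB'\right),\qquad
\re(eB\wedge\bar e)=(B_{21}-B_{12})\,e^1\wedge e^2.\label{ids}
\ee
We take as variables
\be
Z=2e,\qquad P=2eK .
\ee
In two dimensions (\ref{mom}) is equivalent to the Codazzi equation $\nabla_{[a}K^c{}_{b]}=0$. The momentum constraint and the symmetry of $K$ therefore read
\be
DP=0,\qquad \re(P\wedge\bar Z)=0.\label{cons}
\ee
For a variation $\delta e=eB$, the integrand of $\Theta$ is $2\sqrt q\,(\theta\tr B-\tr KB)$. Using (\ref{ids}) and $\int\sqrt q\,R=4\pi\chi$, where $\chi$ is the Euler characteristic, we find
\be
\Theta=\re\ip{P}{\delta Z},\qquad
\Hp=\frac12\Big(\ip PP-\Lambda\ip ZZ\Big)+4\pi\chi,\qquad \ip ZZ=x^2 .\label{osc}
\ee

The constraint $DP=0$ is nonlinear, because $D$ depends on $Z$. Nevertheless the evolution is linear. Substituting (\ref{ham}), ${\rm Ric}=\frac12R\,\mathbf 1$ and the Cayley-Hamilton identity into (\ref{evo}) gives $\dot K+K^2=\Lambda\mathbf 1$. Now set
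\be
Z(t)=c(t)Z+s(t)P,\qquad K(t)=Z(t)^{-1}\dot Z(t).\label{sol}
\ee
Then $\ddot Z=\Lambda Z$ gives $\dot K+K^2=\Lambda\mathbf 1$. It also shows that $\re(\dot Z\wedge\bar Z)$ is constant, so $K(t)$ stays symmetric and equals $\frac12q^{-1}\dot q$. Finally, the initial connection annihilates both $Z(t)$ and $\dot Z(t)$. It is therefore the spin connection at all times, and (\ref{cons}) is preserved.

\result{1}{For every closed spatial geometry in $2+1$ dimensions, the dust time theory is the oscillator (\ref{osc}) subject to (\ref{cons}). Its solution is (\ref{sol}) for as long as $Z(t)$ is non-degenerate, and the spin connection is independent of time.}

This is the global Hamiltonian counterpart of the local solutions in \cite{Kriele,BST}. Its use here is that $Z$ and $P$ are closed forms for a \emph{fixed} connection. When that connection is flat, we can pass to cohomology.

\subsection{Reduction to polyhedra}

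A polyhedral metric is flat on $\Sigma^\circ=\Sigma\setminus\{y_1,\dots,y_N\}$, and is a cone of angle $2\pi-\delta_j>0$ near $y_j$. We assume $\delta_j\notin2\pi\mathbb Z$. By \emph{polyhedral data} we mean such a metric together with a smooth symmetric solution $K$ of (\ref{mom}) on $\Sigma^\circ$ that equals a constant multiple $h_j\mathbf 1$ of the identity near each $y_j$. Elsewhere $K$ is unrestricted, and the density $\rho=2(\det K-\Lambda)$ is in general inhomogeneous.

The connection $D$ is now flat on $\Sigma^\circ$. Since it is conserved, the slices remain flat there. Near $y_j$ the metric is only multiplied by $(c+h_js)^2$, so the spacetime is FLRW with a wedge removed along a dust worldline. This describes a comoving point particle of mass $2\delta_j$ \cite{DJH}. Thus polyhedral data evolve into polyhedral data with the same $(L,D)$. Equation (\ref{osc}) still holds, and $4\pi\chi=2\sum_j\delta_j$ is the mass of the particles.

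\head{The configuration space} Fix $(L,D)$, and let $W=H^1(\Sigma^\circ;L)$ be the finite-dimensional space of $D$-closed one-forms modulo $D$-exact ones. The holonomy around $y_j$ is a rotation by $\delta_j$, which is nontrivial. Hence a closed form near $y_j$ equals $Df$ for a unique section $f$. The value of $f$ at a point is the integral of the form around the circle through that point, divided by a constant of modulus $|e^{i\delta_j}-1|$. This has two consequences.

First, $W$ coincides with the compactly supported cohomology, so (\ref{form}) is non-degenerate on $W$ by Poincar\'e duality. Second, if the closed form is bounded then $f=O(r)$ at distance $r$ from the vertex. Boundary terms in Stokes' theorem are then $O(r^2)$. Therefore the product (\ref{form}) of two bounded closed forms depends only on their classes in $W$.

Let ${\cal C}$ be the space of polyhedral metrics with the given holonomy, up to isometries that preserve the orientation and the vertex labels. The class $[Z]\in W$, modulo a constant phase, is a local coordinate on ${\cal C}$ in the orbifold sense \cite{Thurston,Veech}. Concretely, $[Z]/2$ is the list of edge vectors of a geodesic triangulation. A class $[P]$ defines the covector $\re\ip{P}{\cdot\,}$, which annihilates the phase direction $iZ$ exactly when $\im\ip PZ=0$. Locally, then,
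\be
T^*{\cal C}=\big\{([Z],[P])\ :\ \im\ip PZ=0\big\}/U(1).\label{TC}
\ee

\head{The reduction map} For polyhedral data, $Z$ and $P$ are bounded and closed. The integral of the second constraint in (\ref{cons}) is $\im\ip PZ=0$, so the data define a point of (\ref{TC}). We represent variations within ${\cal C}$ by forms $\delta Z$ that are constant multiples of $Z$ near the vertices, so these too are bounded and closed. It follows that $\Theta$ and $\Hp$ in (\ref{osc}) depend only on cohomology classes. The evolution (\ref{sol}) is linear and also passes to the classes.

It remains to show that every point of (\ref{TC}) arises in this way. Given $Z$ and a class satisfying the condition in (\ref{TC}), choose a closed representative $\beta$ with compact support in $\Sigma^\circ$. The two-form $\re(\beta\wedge\bar Z)$ has compact support and zero integral. Since $\Sigma^\circ$ is connected, it equals $d\eta$ for a real one-form $\eta$ of compact support. Since $Z$ is non-degenerate, $\eta=\re(f\bar Z)$ for a section $f$ of compact support. Then $P=\beta-Df$ is closed, lies in the given class, and satisfies
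\be
\re(P\wedge\bar Z)=d\eta-d\re(f\bar Z)=0 .
\ee
Thus $K=Z^{-1}P$ gives polyhedral data, with $h_j=0$. Replacing $P$ by $P+hZ$ replaces $K$ by $K+h\mathbf 1$. For large $h$ this makes $\rho$ positive on all of $\Sigma^\circ$, without changing the shape or its momentum.

\result{2}{The map $(q,K)\mapsto([Z],[P])$ takes polyhedral data onto $T^*{\cal C}$. The symplectic potential and Hamiltonian of the field theory are the pull-backs of those of the finite-dimensional oscillator (\ref{osc}) on $W$. Solutions of the Einstein equations map to trajectories of this oscillator. Every shape and shape momentum occurs with $\rho>0$ on $\Sigma^\circ$ if the expansion rate is large enough.}

No equation has been dropped in this reduction. The fibres of the map are null directions of the symplectic form. Motion along them redistributes the smooth dust and leaves the evolving polyhedron unchanged.

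\subsection{The continuum limit}

We now approximate an arbitrary smooth solution $Z(t)$, regular on a compact time interval $I\ni0$, by these oscillators. A flat metric is already polyhedral, so assume that $q$ is not flat. The idea is to integrate $Z$ and $P$ over the edges of a fine triangulation, as in discrete Hodge theory \cite{Dodziuk}. We then correct the edge vectors, by a time independent linear map, so that every triangle closes.

\head{Discretization} Fix a smooth triangulation of $\Sigma$, subdivide it $k$ times at edge midpoints, and set $\epsilon=2^{-k}$. Each face $F$ inherits affine coordinates from its parent triangle. The faces have uniformly bounded shape, and the vertices have bounded valence. Constants $C$ below are independent of $\epsilon$ and of $t\in I$.

Join the barycentre $b_F$ of each face to the midpoints of its edges. Parallel transport by $D$ along this dual graph defines a flat bundle on the complement of the vertices. Its holonomy around a vertex is a rotation by
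\be
\delta_j=\frac12\int_{U_j}\sqrt q\,R=O(\epsilon^2),\label{def}
\ee
where $U_j$ is the dual cell. These angles are time independent by Result 1.

A one-cochain $X$ assigns to each oriented edge a vector in the fibre of $L$ over its midpoint. A two-cochain assigns to each face a vector over $b_F$. Let $(\mathsf dX)_F$ be the sum of the three edge vectors of $F$, transported to $b_F$. We use the maximum norm $|\cdot|$ on cochains. Let ${\cal I}$ denote integration of forms over edges or faces, with values transported along straight segments to the midpoint or barycentre.

In the radial gauge centred at $b_F$ we have $D=d+ia$, with $|a|\le C\epsilon$ on $F$. Transport along an edge is then multiplication by $1+O(\epsilon^2)$. For any one-form $\alpha$ of Sobolev class $W^{1,4}$, Stokes' theorem gives
\be
|\mathsf d\,{\cal I}\alpha-{\cal I}D\alpha|\le C\epsilon^3\|\alpha\|_\infty .\label{stokes}
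\ee

\head{Closing the triangles} Given a two-cochain $Y$, let $\sigma$ be the two-form with ${\cal I}\sigma=Y$ that is constant on each face in the radial gauge. Then $\|\sigma\|_\infty\le C\epsilon^{-2}|Y|$. Because $q$ is not flat, $L$ has no parallel section, and its connection Laplacian is invertible. We can therefore solve $D{*}Df=\sigma$, where $*$ is the Hodge operator of $q(0)$. The elliptic $L^4$ estimate and the Sobolev embedding give $*Df\in W^{1,4}$ and $\|{*}Df\|_\infty\le C\|\sigma\|_\infty$.

By (\ref{stokes}), the linear map $QY={\cal I}({*}Df)$ satisfies
\be
|QY|\le C\epsilon^{-1}|Y|,\qquad |\mathsf dQY-Y|\le C\epsilon|Y|.
\ee
For small $\epsilon$ the map $\mathsf dQ$ is thus invertible, and $G=Q(\mathsf dQ)^{-1}$ is a right inverse of $\mathsf d$ with norm at most $C\epsilon^{-1}$. For a smooth $D$-closed form $\alpha$ define $J\alpha={\cal I}\alpha-G\,\mathsf d\,{\cal I}\alpha$. Using (\ref{stokes}) again,
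\be
\mathsf dJ\alpha=0,\qquad |J\alpha-{\cal I}\alpha|\le C\epsilon^2\|\alpha\|_\infty .
\ee
On each face there is then a unique constant one-form with edge integrals $J\alpha$. It differs from $\alpha$ by $O(\epsilon)$ in the radial gauge. These constant forms agree along edges, so they make up a bounded closed form in the flat bundle. We denote it by $J\alpha$ as well.

\head{The polyhedral trajectory} Define
\be
Z_\epsilon=JZ,\qquad P_\epsilon=JP-i\kappa JZ,\qquad \kappa=\frac{\im\ip{JP}{JZ}}{\ip{JZ}{JZ}} .
\ee
Then $\im\ip{P_\epsilon}{Z_\epsilon}=0$, and $\kappa=O(\epsilon)$ because $\im\ip PZ=0$. The oscillator trajectory $Z_\epsilon(t)=c(t)Z_\epsilon+s(t)P_\epsilon$ lies within $O(\epsilon)$ of $Z(t)$ on every face. For small $\epsilon$ it is therefore non-degenerate and positively oriented throughout $I$. Its Euclidean triangles glue to a polyhedral metric $q_\epsilon(t)=|Z_\epsilon(t)|^2/4$.

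The holonomy fixes the total angle at a vertex to be $2\pi-\delta_j$ modulo $2\pi$. Comparison with $q(t)$ shows that this angle is $2\pi+O(\epsilon)$, so it is exactly $2\pi-\delta_j$. Vertices with $\delta_j=0$ are regular points and can be omitted. We have shown the following.

\result{3}{Let $q(t)$ be a smooth solution on a closed oriented surface, regular for $t$ in a compact interval $I$. For every sufficiently small $\epsilon=2^{-k}$ there is an exact trajectory $q_\epsilon(t)$ of one of the oscillators of Result 2, with $N=O(\epsilon^{-2})$, such that $|q_\epsilon(t)-q(t)|\le C\epsilon$ on every face for all $t\in I$. The values of the two Hamiltonians differ by $O(\epsilon)$. If $R>0$, all the deficit angles (\ref{def}) are positive.}

\section{Quantization and wave functions of the Universe}

We quantize two families together: the flat three-torus in $3+1$ dimensions, and the polyhedra with $N\ge4$ particles of positive mass. In the second case $\Sigma$ is a sphere, $0<\delta_j<2\pi$ and $\sum_j\delta_j=4\pi$. Thurston \cite{Thurston} proved that the form on $W$ then has signature $(1,N-3)$, and that the polyhedra of unit area form a connected complex hyperbolic manifold $({\cal M},\gamma)$ of finite volume; see also \cite{DM}.

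Write $[Z]=xu$ with $\ip uu=1$. The flat metric of $W$ becomes
\be
\re\ip{dZ}{dZ}=dx^2+x^2(\vartheta^2-\gamma),\qquad \vartheta=\im\ip{du}{u}.\label{polar}
\ee
The constraint in (\ref{TC}) sets the momentum of the phase to zero. Dropping the constant $4\pi\chi$ from now on, we again obtain (\ref{cone}), now with $2N-5$ degrees of freedom. At energy $E$ we have $\dot x^2=2E+\lambda x^2+|\Pi|_\gamma^2/x^2$. A contracting classical Universe with $E>0$ therefore never bounces.

\subsection{Quantization with arbitrary shape}

For polyhedra we take the usual oscillator Hamiltonian on $W$, acting on functions that do not depend on the phase. For the torus we take the Laplace-Beltrami operator of $dx^2-x^2\gamma$. In both cases the Hilbert space is $L^2(\mathbb R^+\times{\cal M},\,x^{2n+1}dx\,d{\rm vol}_\gamma)$, and
\be
\widehat H=-\frac12\left(\partial_x^2+\frac{2n+1}{x}\,\partial_x\right)-\frac{{\cal L}}{2x^2}-\frac12\lambda x^2,\qquad
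n=\begin{cases}N-3&\text{polyhedra,}\\ 2&\text{three-torus.}\end{cases}\label{Hq}
\ee
The shape energy ${\cal L}=-\Delta_\gamma\ge0$ is the self-adjoint operator defined by the form $\int|\nabla f|^2$ on the Sobolev space $H^1({\cal M})$. This choice adds no contact interaction between the particles. Since ${\cal M}$ is connected and has finite volume, the kernel of ${\cal L}$ consists of the constants. We define $\widehat H$ initially on $C_c^\infty(\mathbb R^+)\otimes{\rm Dom}\,{\cal L}$.

Setting $\phi=x^{n+1/2}\psi$ and diagonalizing ${\cal L}$ separates (\ref{Hq}) into the half-line operators
\be
h_\nu=-\frac12\partial_x^2+\frac{\nu^2-1/4}{2x^2}-\frac12\lambda x^2,\qquad \nu^2=n^2-{\cal L}.
\ee
Each is in the limit point case at infinity, and it is in the limit point case at the origin exactly when $\nu^2\ge1$ (Appendix to Sec.~X.1 of \cite{RS}). The remaining modes need a boundary condition. One choice is that the Wronskian with the real solution of $h_\nu w=0$, $w(1)=0$, $w'(1)=1$, should vanish at the origin. This depends measurably on $\nu^2$. Its direct integral shows that self-adjoint extensions commuting with ${\cal L}$ exist.

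Let $H$ be any such extension, and define
\be
\zeta_\nu(r)=\sup\Big\{\int_0^r|\phi|^2dx\ :\ \|\phi\|^2+\|h_\nu\phi\|^2\le1\Big\}\le1,
\ee
where no boundary condition is imposed on $\phi$. The restrictions of these functions to $(0,1)$ are bounded in the graph norm of the maximal Bessel operator on that interval. This operator is a finite-dimensional extension of a self-adjoint one with compact resolvent. The restrictions therefore form a precompact set in $L^2(0,1)$, and so $\zeta_\nu(r)\to0$ as $r\to0$.

For $\psi\in{\rm Dom}\,H$, let $m$ be the sum of the spectral measures of ${\cal L}$ in the vectors $\psi$ and $H\psi$. It is finite and conserved. Applying the definition of $\zeta_\nu$ to each spectral component gives
\be
\sup_t\,{\rm Prob}_{\psi(t)}(x<r)\le\int\zeta_\nu(r)\,dm\longrightarrow0\qquad(r\to0),
\ee
by dominated convergence. The limit extends to all states, because ${\rm Dom}\,H$ is dense and the evolution is unitary.

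\result{4}{For all $\Lambda$, every self-adjoint extension commuting with ${\cal L}$, and every normalized state, the probability of a volume smaller than $v$ tends to zero with $v$, uniformly in time. In particular $\inf_t\langle V\rangle>0$.}

\subsection{The shear-free sector}

Let $\mathbb H_0$ be the space of wave functions that do not depend on the shape. For the torus it describes flat FLRW Universes in $3+1$ dimensions. For polyhedra it describes FLRW Universes with $N$ comoving particles, in a superposition of all arrangements. It is a subspace of normalizable states because ${\cal M}$ has finite volume.

\head{Uniqueness} On $\mathbb H_0$ we have $\nu=n\ge1$, so $h_n$ is essentially self-adjoint. Let $H$ be \emph{any} self-adjoint extension of (\ref{Hq}), whether or not it commutes with ${\cal L}$. It extends the closure $\bar h_n$, so $(H-z)^{-1}=(\bar h_n-z)^{-1}$ on $\mathbb H_0$ for non-real $z$. Hence $\mathbb H_0$ is invariant, and its dynamics is independent of $H$.

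Moreover, (\ref{Hq}) with ${\cal L}=0$ is the radial part of $\frac12({\bf p}^2-\lambda{\bf x}^2)$ on Euclidean $\mathbb R^{2n+2}$. By uniqueness, $\mathbb H_0$ evolves as the rotation invariant sector of this ordinary oscillator.

\head{Volume bounds} Take a normalized state with finite $\langle{\bf x}^2\rangle$ and $\langle{\bf p}^2\rangle$, and with mean energy $E$. The Heisenberg equations are linear, so these moments remain finite. The uncertainty relation in $2n+2$ dimensions reads $\langle x^2\rangle\,(2E+\lambda\langle x^2\rangle)\ge(n+1)^2$. Therefore, at all times,
\be
\langle x^2\rangle\ge\frac{(n+1)^2}{E+\sqrt{E^2+\lambda(n+1)^2}} .\label{min}
\ee
For each attainable $E$, the real Gaussian with this value of $\langle x^2\rangle$ has mean energy $E$. The bound is thus sharp.

The inverse volume is also controlled. The $2\times2$ matrix of second moments evolves by a linear map of determinant $c^2-\lambda s^2=1$. Hence
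\be
\Delta=\langle{\bf x}^2\rangle\langle{\bf p}^2\rangle-\tfrac14\langle{\bf x}\cdot{\bf p}+{\bf p}\cdot{\bf x}\rangle^2
\ee
is conserved. Hardy's inequality in $\mathbb R^{2n+2}$, applied to $e^{-ibx^2/2}\psi$, gives $n^2\langle x^{-2}\rangle\le\langle({\bf p}-b{\bf x})^2\rangle$ for every real $b$. The minimum of the right side is $\Delta/\langle x^2\rangle$, so
\be
\langle V^{-1}\rangle\le\frac{\Delta}{n^2\langle V\rangle}.\label{inv}
\ee
Together with (\ref{min}), this bounds $\langle V^{-1}\rangle$ uniformly in time.

\head{The Hartle-Hawking state} Following \cite{AHH}, we define this state as the Lorentzian amplitude to evolve from zero volume in dust time $t$. The oscillator propagator with initial point ${\bf x}=0$ gives
\be
\Psi_{HH}=\big(2\pi i\,s(t)\big)^{-(n+1)}\exp\left(\frac{i\,c(t)\,x^2}{2s(t)}\right).\label{HHwf}
\ee
For polyhedra this is also, up to a constant phase, the propagator from $Z=0$ of the full oscillator on $W$. As in \cite{AHH}, it is not normalizable in $x$. At each volume it gives a normalizable distribution of shapes, namely the uniform measure on ${\cal M}$.

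For $\lambda=1/l^2>0$ we have $s=l\sinh(t/l)$. At late times $|\Psi_{HH}|\propto e^{-t/\tau}$, with
\be
\tau=\frac{l}{n+1}=\begin{cases}l/(N-2)&\text{polyhedra,}\\ l/3&\text{three-torus.}\end{cases}\label{tau}
\ee

\result{5}{For all $\Lambda$, every self-adjoint extension of (\ref{Hq}) preserves $\mathbb H_0$ and induces the same dynamics on it. States in $\mathbb H_0$ with finite second moments obey the sharp bound (\ref{min}) and the bound (\ref{inv}) at all times. The Hartle-Hawking state is exactly (\ref{HHwf}), and for $\Lambda>0$ its decay time is (\ref{tau}).}

\section{Discussion}

We have shown that in $2+1$ dimensions the dust time oscillator survives the removal of homogeneity, isotropy and spatial flatness. It has exact reductions with any number of vertices, these approximate every smooth solution, and the convex ones can be quantized non-perturbatively. Equation (\ref{vol}) shows why the dimension matters. For $d\ge3$ the integrated curvature is time dependent already in the closed FLRW model, so the volume is not an oscillator in general. Our results in $3+1$ dimensions are accordingly limited to flat tori.

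Each of the three conclusions of \cite{AHH} is sharpened. In their half-line model the bounce depends on a free parameter, and $\langle V^{-1}\rangle$ diverges whenever the wave function is non-zero at the origin. When the FLRW Universe is instead a sector of a theory with quantized shapes, the parameter is absent and $\langle V^{-1}\rangle$ is bounded. The Hartle-Hawking state remains exact with arbitrarily many inhomogeneous degrees of freedom. Its decay time, however, is their value $2l$ divided by the number $2n+2$ of oscillator coordinates. Its agreement with the age of the Universe is therefore a feature of models with few degrees of freedom.

Exact polygon descriptions of $2+1$ gravity are well known for point particles in vacuum \cite{tHooft}, and pure three-dimensional gravity has perfect lattice actions \cite{BD}. Those theories have no local degrees of freedom, whereas here dust fills the faces and spacetime does not have constant curvature. Regge models of polyhedral Universes \cite{TF} use approximate equations of motion, while the dynamics in Result 2 is exact. The relation between Codazzi tensors and twisted cohomology has a precedent for hyperbolic surfaces in flat spacetimes \cite{BS}. Harmonic analysis on the shape space of the torus was applied to vacuum quantum cosmology by Godet \cite{Godet}.

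Some limitations should be noted. A given solution of the field equations may develop shell crossing while its reduced trajectory continues, and Result 3 concerns the spatial metric and total mass rather than the pointwise density. The value of $n$ depends on the operator ordering chosen in (\ref{Hq}). As in \cite{AHH}, positivity of the dust density is not imposed on quantum states.

Lastly, the quantum theory has been constructed at fixed $N$ and fixed deficit angles. Result 3 makes the limit $N\to\infty$ a natural route to quantizing the full field theory on positively curved spheres, but we have not shown that this quantum limit exists.

\end{document}
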